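\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Greedy}{\textsc{TwoValueApprox}}
\newcommand{\Sweep}{\textsc{PriceSweep}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{The Approximability of Nash Social Welfare in 2-Value Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the Nash social welfare can be approximated when agents have additive valuations and value each indivisible good at either $p$ or $q$. We give a polynomial-time algorithm with ratio $1.0033$, improving on the previous best ratio of $1.0345$. We also raise the inapproximability bound from $1.000015$ to $1.00004$.

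Moreover, we determine the best achievable error for every pair of values, up to a universal constant factor. Let $s=q/p>1$, and let $\tau$ be the distance from $2s$ to the nearest integer. Unless $\mathsf P=\mathsf{NP}$, the approximation threshold is $1+\Theta(\tau/s^2)$. Finally, we show that the greedy algorithm of Akrami et al.\ has ratio exactly $2\sqrt3-\sqrt6\approx1.0146$, which answers a question of theirs.
\end{abstract}

\section{Introduction}

The Nash social welfare (NSW) is a standard objective for dividing indivisible goods. Under additive valuations its maximizers are Pareto-optimal and envy-free up to one good~\cite{CKMPSW}. If only two values occur, they are even envy-free up to any good~\cite{ABFHV}. We ask how close to the maximum one can get in polynomial time in the latter case.

Formally, there is a set $\mathcal N$ of $n$ agents and a set $\mathcal G$ of $m$ goods. Agent $i$ has value $v_{ij}\in\{p,q\}$ for good $j$, where $0<p<q$ are coprime integers, and $v_i(A)=\sum_{j\in A}v_{ij}$. We seek a partition $A=(A_1,\dots,A_n)$ of $\mathcal G$ that maximizes
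\[
\NSW(A)=\Big(\prod_{i=1}^n v_i(A_i)\Big)^{1/n}.
\]

The complexity of exact optimization is known. Akrami et al.~\cite{A22} gave a greedy algorithm, \Greedy, that is optimal for $p=1$, and they proved \textsf{NP}-hardness for $p\ge3$. They later solved the case $p=2$ in polynomial time~\cite{A25,M24}. Much less is known about approximation. Garg and Murhekar~\cite{GM} obtained the ratio $1.061$. To our knowledge, the best bounds are still those of~\cite{A22}: the ratio of \Greedy\ lies between $1.01418$ and $1.0345$, and beating $1.000015$ is \textsf{NP}-hard. The problem is \textsf{APX}-hard for every $p\ge3$~\cite{A22,FVZ}.

\paragraph{Contribution and Results.}
Let $s=q/p$ and $\tau=\operatorname{dist}(2s,\mathbb Z)$. Our main result is a deterministic polynomial-time algorithm with ratio $1.0033$ on all 2-value instances (Theorem~\ref{thm:main}). This reduces the guaranteed error more than tenfold. The algorithm lowers a uniform price for goods in small steps and runs a local search at each price. Its running time is a polynomial of very large degree.

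The guarantee improves when $s$ is large or close to a multiple of $1/2$, and we prove a lower bound of the same order for every $s$ (Theorem~\ref{thm:hard}). Let $\alpha^*(s)$ be the infimum of the ratios achievable in polynomial time for a fixed $s$. Unless $\mathsf P=\mathsf{NP}$,
\[
1+\frac{\tau}{10^4s^2}\ \le\ \alpha^*(s)\ \le\ 1+\frac{\tau}{5s^2}\qquad\text{for every rational }s>1 .
\]
Since $\tau=0$ exactly when $p\le2$, this is a quantitative form of the dichotomy in~\cite{A25}. For $s=5/4$ the reduction gives the lower bound $1.00004$. We do not determine the exact value of $\sup_s\alpha^*(s)$.

As a first application of the price, we show that the ratio of \Greedy\ is exactly $2\sqrt3-\sqrt6$ (Theorem~\ref{thm:greedy}). This settles an open problem of~\cite{A22}. It also shows that the main result requires a different algorithm.

\subsection{Related Work}

For general additive valuations, the ratio $e^{1/e}$ of~\cite{BKV} was recently improved by Viswanathan~\cite{V26a}, who also derived a lower bound of about $1.076$ from the hardness of unique games~\cite{V26b}. \textsf{APX}-hardness in that setting is due to Lee~\cite{Lee}. Our reduction, like his, starts from vertex cover in cubic graphs.

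Several of our tools have known origins. Pricing a single budget constraint and locating the price at which it becomes tight is standard Lagrangian relaxation; see, e.g.,~\cite{BBGS}. Local search with improvements of bounded size was analyzed for set packing by Hurkens and Schrijver~\cite{HS}. We compare allocations through the transformation graph of~\cite{A22}, and our pairing of its edges reflects the parity structure used in~\cite{A25}. Lemma~\ref{lem:tree} combines computation trees, as in the analysis of max-product algorithms~\cite{BSS}, with supermodular uncrossing~\cite{Lov}.

\section{Preliminaries}

We divide all values by $p$. A good is then \emph{big} for an agent if it has value $s$, and \emph{small} if it has value $1$. We write $\xi=s-1$. We assume $m\ge n$, since otherwise every allocation has NSW zero.

A vector $b\in\NN_0^n$ is \emph{feasible} if there are disjoint sets $X_1,\dots,X_n$ such that $X_i$ consists of $b_i$ goods that are big for $i$. This can be tested by bipartite matching. For feasible $b$ let
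\[
W(b)=\max\Big\{\sum_i\ln(sb_i+k_i)\ :\ k\in\NN_0^n,\ \sum_i(b_i+k_i)=m\Big\}.
\]
By concavity, a best $k$ is found by repeatedly adding one unit to a smallest value $sb_i+k_i$. This yields an allocation $A$ with $n\ln\NSW(A)\ge W(b)$, the \emph{completion} of $b$. Conversely, if an allocation $A$ gives each agent $i$ exactly $b_i$ big goods, then $n\ln\NSW(A)\le W(b)$. Hence $\OPT:=\max_bW(b)$ is the optimal value of $n\ln\NSW$.

\begin{example}\label{ex}\rm
Following~\cite{A22}, take two identical agents, two big goods and three small goods. Splitting the big goods gives at best the values $s+1$ and $s+2$. Keeping them together allows the values $2s$ and $3$. The quotient of the two welfares is $\sqrt{6s/((s+1)(s+2))}$. It is largest at $s=\sqrt2$, where it equals $2\sqrt3-\sqrt6$.
\end{example}

\paragraph{Pricing the Goods.}
With a \emph{level} $x\ge1$ we associate the price $\lambda=\ln(1+1/x)$ and the integer $K=\lfloor(x+1)/s\rfloor$. For $j\in\NN_0$ and feasible $b$ define
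\[
f(j)=\max_{k\in\NN_0}\big[\ln(sj+k)-\lambda(j+k)\big],\qquad L_x(b)=\lambda m+\sum_if(b_i).
\]
We suppress the dependence of $\lambda$, $K$ and $f$ on $x$. Adding a small good to a bundle of value $u$ gains at least $\lambda$ exactly when $u\le x$. So $k$ attains the maximum in $f(j)$ if and only if
\begin{equation}\label{eq:best}
sj+k\ge x,\quad\text{and}\quad k=0\ \text{ or }\ sj+k\le x+1 .
\end{equation}
We always have $W(b)\le L_x(b)$. Equality holds if there are $k_i$ satisfying~\eqref{eq:best} for $j=b_i$ with $\sum_i(b_i+k_i)=m$.

\paragraph{The Shape of $f$.}
Let $\Delta(j)=f(j+1)-f(j)$ and $\delta=1/(8x(x+1))$. A \emph{cost function} is a function $c$ on $\{0,\dots,K\}$ such that $f+c$ is affine there.

\begin{lemma}\label{lem:shape}
The following hold at every level $x$.
\begin{enumerate}[label=(\alph*)]
\item There is $\pi>0$ with $\Delta(j)\ge\pi$ for $j<K$ and $\pi\ge\Delta(K)\ge\Delta(K+1)\ge\cdots$.
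\item There is a cost function with $0\le c\le\delta$ and $|c(j+2)-c(j)|\le\tau/(2x^2)$ for $0\le j\le K-2$.
\item If $x\le K$, then $f$ is concave. If $K<x\le K+1$, then $f=\max\{F_K,F_{K+1}\}$ on $\{0,\dots,K\}$, where $F_t(j)=\ln(t+j\xi)-\lambda t$.
\item $\Delta(j)\ge0$ for $j\le x$, and $\Delta(j)\le0$ for $j\ge x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\ell(u)=\lambda u-\ln u$ is strictly convex, and $\ell(x)=\ell(x+1)$. Let $C$ be the continuous function that equals $\ell$ on $[x,\infty)$ and has period $1$ on $(-\infty,x+1]$. By~\eqref{eq:best},
\begin{equation}\label{eq:C}
f(j)=\lambda\xi j-C(sj).
\end{equation}

(a) Let $G(z)=C(z)-C(z-s)$, so that $\Delta(j)=\lambda\xi-G(s(j+1))$. Let $y=s-\lfloor s\rfloor$. On $[x,x+y]$ we have $G(z)=\ell(z)-\ell(z+1-y)$, which is non-increasing. On $[x+y,x+1]$ we have $G(z)=\ell(z)-\ell(z-y)$, which is non-decreasing. By periodicity, $G(z)\le G(x+1)$ for all $z\le x+1$. For $z>x+1$, apart from isolated points, $G'(z)=\ell'(z)-\ell'(u)$ for some $u\le z$. So $G$ is non-decreasing there. The claim follows with
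\[
\pi=\lambda\xi-G(x+1)=\lambda(\lfloor s\rfloor-1)+\ln\frac{x+1}{x+1-y}>0 .
\]

(b) Take $c(j)=C(sj)-\min\ell$. On $[x,x+1]$, the difference $\ell(x)-\ell(u)$ is the gap between $\ln u$ and its chord. Hoeffding's lemma, applied to a variable with values $\ln x$ and $\ln(x+1)$, bounds this gap by $\lambda^2/8\le\delta$. On the same interval, $|\ell'(u)|=|\lambda-1/u|\le1/(2x^2)$. Periodicity now gives the second bound.

(c) A bundle of $t\ge j$ goods, $j$ of them big, has value $t+j\xi$. For $j\le K$ we have $K\le K+j\xi\le x+1$. If $x\le K$, then~\eqref{eq:best} gives $f=F_K$ on $\{0,\dots,K\}$, so $f$ is concave by (a). If $K<x\le K+1$, one of $K+j\xi$ and $K+1+j\xi$ lies in $[x,x+1]$.

(d) If $sj<x$, a best bundle contains a small good, and replacing it by a big one shows $\Delta(j)>0$. Otherwise $\Delta(j)=\ln(1+1/j)-\lambda$.
\end{proof}

The difference $F_K-F_{K+1}$ is increasing. In the second case of (c) we therefore have the following alternative for all $j<j'\le K$:
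\begin{equation}\label{eq:alt}
\text{$f$ lies on or above its chord on $[j,j']$,\quad or\quad $f(j)=F_{K+1}(j)$ and $f(j')=F_K(j')$.}
\end{equation}
Indeed, the first statement holds whenever the same concave function $F_t$ attains the maximum at both ends.

\section{The Exact Ratio of the Greedy Algorithm}

Algorithm \Greedy\ has three phases. Phase 1 assigns every good that is big for someone to such an agent, as evenly as possible. The resulting vector $o$ is Lorenz dominating~\cite{BEF}. Thus it maximizes $\sum_i\phi(b_i)$ over feasible $b$ for every concave non-decreasing $\phi$. Phase 2 gives the other goods one by one to a poorest agent. Phase 3 moves a good from a richest to a poorest agent as long as the product of their two values strictly increases. (This is how we read the test when the NSW is zero.) By~\cite[Lemma~3]{A22}, in every such move the giver has only big goods and the good is small for the receiver.

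\begin{theorem}\label{thm:greedy}
The approximation ratio of \Greedy\ is exactly $2\sqrt3-\sqrt6$.
\end{theorem}

\begin{proof}
On Example~\ref{ex} the algorithm returns the values $s+1$ and $s+2$. Letting $s\to\sqrt2$ gives the lower bound.

For the upper bound, let $b$ count the big goods in the output $A$, and let $b_{\max}=\max_ib_i$. Let $y$ be the value of the last receiver of a small good just before she received it, with $y=0$ if there is none. We use the level $x=\max\{y,b_{\max}-1,1\}$.

Moving one of $t$ big goods, as a small good, to an agent of value $u$ increases the product if and only if $t-1>u$. Hence the minimum value never decreases. Its final value $u_{\min}$ is at least $y$, and every owner of a small good has value at most $y+1\le x+1$. We also have $u_{\min}\ge b_{\max}-1$. If the richest agent has only big goods, this is the stopping condition, and otherwise $b_{\max}\le y+1$. Finally, $u_{\min}=0$ would imply that nobody has two goods, which contradicts $m\ge n$. Thus $u_{\min}\ge x$. All bundles satisfy~\eqref{eq:best}, and $n\ln\NSW(A)=L_x(b)$.

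A giver always has the currently largest number $t$ of big goods. These numbers do not increase over time, and the last one satisfies $t\ge b_{\max}$ and $t-1>y$. So every giver ends with $b_i\ge x$. All other agents have $b_i=o_i$, and every agent has $b_i-1\le x$. Lemma~\ref{lem:shape}(d) gives $f(b_i)=\max_{j\le o_i}f(j)$ for all $i$.

Let $\hat f$ be the least concave majorant of $f$, and let $\gamma=\max(\hat f-f)$. The function $\phi(j)=\max_{j'\le j}\hat f(j')$ is concave, non-decreasing and at least $f$. Hence
\[
\OPT\le\lambda m+\sum_i\phi(o_i)\le L_x(b)+\gamma n .
\]
By Lemma~\ref{lem:shape}(a), $\hat f$ is obtained by taking the concave majorant on $\{0,\dots,K\}$ only. So $\gamma=0$ if $K\le1$ or $x\le K$. If $x\ge3$, then $\gamma\le\delta\le1/96<\ln(2\sqrt3-\sqrt6)$. In the remaining case, $K=2<x<3$. By~\eqref{eq:alt}, either $\gamma=0$ or
\[
2\gamma\le F_3(0)+F_2(2)-F_3(1)-F_2(1)=\ln\frac{6s}{(s+1)(s+2)}\le2\ln(2\sqrt3-\sqrt6).\qedhere
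\]
\end{proof}

\section{Approximation by Local Search}

Algorithm \Sweep\ has a constant parameter $r\ge2$. At level $x$, a \emph{step} replaces $b$ by a feasible $b'$ with $\|b'-b\|_1\le r$ such that
\begin{enumerate}[label=(S\arabic*)]
\item $L_x(b')>L_x(b)+\ln(1+1/m)$, or
\item $L_x(b')\ge L_x(b)$ and $\sum_i\min\{b'_i,K\}>\sum_i\min\{b_i,K\}$.
\end{enumerate}
If no step exists, $b$ is \emph{locally optimal} at level $x$.

\begin{algorithm}[ht]
$b\leftarrow$ the $0/1$ vector of a maximum matching of agents to goods that are big for them\;
\For{$j=m,m-1,\dots,1$}{
 $x\leftarrow m/j$\;
 \lWhile{there is a step from $b$ to some $b'$ at level $x$}{$b\leftarrow b'$}
}
\KwRet{the completion of a visited vector with largest $W$}\;
\caption{\Sweep}
\end{algorithm}

\paragraph{Running Time.}
There are at most $(2n+1)^r$ candidates for $b'$. The numbers $\exp L_x(b)$ are rationals of polynomial length, so all tests can be done exactly. Since $|L_x(b)|=O(n(m+\ln s))$, each level has polynomially many steps of type (S1). At most $m$ steps of type (S2) can occur in a row at one level. Thus the running time is polynomial, even if $s$ is part of the input.

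\paragraph{Approximation Ratio.}
Let
\[
\beta(s)=\min\Big\{0.00328,\ \frac{16\,\tau}{81\,s^2}\Big\}.
\]

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a deterministic polynomial-time algorithm for 2-value instances with approximation ratio at most $\exp(\beta(s)+\varepsilon)$. In particular, the ratio $1.0033$ is achievable.
\end{theorem}

We first show that it suffices to analyze local optima of $L_x$.

\begin{lemma}\label{lem:sweep}
Let $\Lambda\ge0$. Suppose $L_x(b)\ge\OPT-\Lambda$ whenever $b$ is locally optimal at level $x$. Then some visited vector has $W(b)\ge\OPT-\Lambda-1-2r$.
\end{lemma}

\begin{proof}
Consider the sequence of states $(x,b)$. At level $1$ we have $f(1)=\max f>f(0)$, so the initial vector maximizes $L_1$. Steps do not decrease $L_x$. A change of level lowers $\lambda$ by at most $1/m$ and does not lower $f$, so it costs at most $1$. Each level ends in a local optimum. Hence every state satisfies $L_x(b)\ge\OPT-\Lambda-1$.

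Let $k_i=\max\{0,\lceil x-sb_i\rceil\}$, which satisfies~\eqref{eq:best}. Call $z=m-\sum_i(b_i+k_i)$ the \emph{surplus} of the state. Then $\sum_i\ln(sb_i+k_i)=L_x(b)-\lambda z$, and this is at most $W(b)$ if $z\ge0$. Initially $z=m-n\ge0$. If the surplus is non-negative in the final state, then $\lambda z\le1$ there and we are done. Otherwise, consider a state with $z\ge0$ whose successor has negative surplus.

Suppose the successor arises from a step. Changing $b_i$ by one changes $b_i+k_i$ by at most $x+1$. Therefore $\lambda z\le\lambda r(x+1)\le2r$.

Suppose instead that the level rises to $x'$, with price $\lambda'$. Since the new surplus is negative, we can add the $z$ remaining goods one by one to agents of value below $x'$. Each gains at least $\lambda'$. So $W(b)\ge L_x(b)-(\lambda-\lambda')z\ge L_x(b)-1$.
\end{proof}

\paragraph{Comparing Local and Global Optima.}
Fix a level $x$ and a local optimum $b$. Among the feasible maximizers of $L_x$, let $b^*$ minimize $\|b^*-b\|_1$. Call $i$ a \emph{giver} if $b_i^*<b_i$ and a \emph{receiver} if $b_i^*>b_i$. Let $d_i=|b_i^*-b_i|$ and
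\[
g_i(j)=f(b_i\pm j)-f(b_i)\qquad(0\le j\le d_i),
\]
with the plus sign for receivers and the minus sign for givers.

\begin{lemma}\label{lem:graph}
There is a multigraph $(U,E)$ with $U\subseteq\mathcal N$ and $|E|\le m$ in which every edge joins a giver to a receiver, with the following properties. Here $E_i$ is the set of edges at $i$.
\begin{enumerate}[label=(\alph*)]
\item Every $i\in U$ has $b_i,b_i^*\le K$ and $|E_i|=d_i\ge1$.
\item $\sum_{i\in U}g_i(|F\cap E_i|)\le1/m$ for every $F\subseteq E$ with $|F|\le r/2$.
\item $\OPT\le L_x(b)+1+\sum_{i\in U}g_i(d_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take assignments of big goods that realize $b$ and $b^*$, and let an extra node $0$ own the unassigned goods. For each good whose owners differ, draw an arc from its owner in the first assignment to its owner in the second. Decompose the arcs into cycles and paths, where each path leads from a node of excess out-degree to a node of excess in-degree. There are at most $m$ paths, and agent $i$ is an end of exactly $d_i$ of them. Moving the goods along any set of paths gives a feasible vector. A path from $i$ to $j$ lowers $b_i$ by one, raises $b_j$ by one, and changes nothing else. Node $0$ does not contribute to $L_x$, and we put $b_0=b_0^*=\infty$.

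Consider a path from $i$ to $j$. If $b_i>K$, then $b_j\ge K$. Otherwise, using this path alone would be a step of type (S2), by Lemma~\ref{lem:shape}(a). Similarly, if $b_j^*>K$, then $b_i^*\ge K$. Otherwise, using all paths except this one would give a maximizer closer to $b$. Thus the conditions $b_i>K$ and $b_j^*>K$ imply each other. If they hold, all four numbers $b_i,b_i^*,b_j,b_j^*$ are at least $K$, and we call the path \emph{outer}. If they fail, all four are at most $K$, and we call it \emph{inner}. No agent is an end of paths of both kinds.

Let $E$ contain one edge for each inner path, and let $U$ be the set of their ends. Then (a) holds, and (b) follows because there is no step of type (S1). If agent $i$ is an end of an outer path, then $g_i$ is concave, so $g_i(d_i)\le d_ig_i(1)$. Summed over these agents, the right-hand side is the sum of the gains of the single outer paths. Each such gain is at most $1/m$. Since $\OPT\le L_x(b^*)$, this proves (c).
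\end{proof}

Every edge has one giver and one receiver. So the sums in (b) and (c) do not change if we replace $f$ by $-c$, for a cost function $c$, in the definition of all $g_i$. We will make use of this freedom.

We now turn the inequalities in (b) into a single inequality with one term per agent. Recall that a set function $h$ is \emph{supermodular} if $h(S)+h(T)\le h(S\cup T)+h(S\cap T)$ for all $S,T$.

\begin{definition}
Let $g:\{0,\dots,d\}\to\mathbb R$ with $g(0)=0$. A \emph{certificate} for $g$ consists of a supermodular function $h$ on the subsets of a $d$-element set and of weights $w(e,S)\ge0$ for $e\in S$. We require $h(\emptyset)=0$, $h(S)\le g(|S|)$ for all $S$, and, for every element $e$,
\[
\sum_{S\ni e}w(e,S)\ge\frac12,\qquad\sum_{S\ni e}\ \sum_{e'\in S}w(e',S)=1 .
\]
The \emph{value} of the certificate is $V=\sum_S\sum_{e\in S}w(e,S)h(S)$.
\end{definition}

Informally, $w(e,S)$ is the rate at which a growing local change enters an agent through $e$ and continues through $S\setminus\{e\}$. The conditions say that it branches into at most one new edge on average.

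\begin{lemma}\label{lem:tree}
Let $R\ge1$ be an integer with $r\ge4K^R$, and let $M\ge0$. Suppose each $g_i$, $i\in U$, has a certificate $(h_i,w_i)$ on $E_i$ of value $V_i$ with $h_i(\{e\})\ge-M$ for all $e\in E_i$. Then
\[
\sum_{i\in U}V_i\le KMn/R+4K^R .
\]
\end{lemma}

\begin{proof}
For $e\in E_i$, let $i^e$ be the other end of $e$. Define $\mu_0(i,e)=h_i(\{e\})$ and
\begin{equation}\label{eq:rec}
\mu_{t+1}(i,e)=\max_{e\in S\subseteq E_i}\Big[h_i(S)+\sum_{e'\in S\setminus\{e\}}\mu_t(i^{e'},e')\Big].
\end{equation}
By induction, $\mu_t(i,e)$ is non-decreasing in $t$. For an edge $e$ with ends $i$ and $j$, let $a_t(e)=\mu_t(i,e)+\mu_t(j,e)$. Put $Q=2K^R$. We claim that $a_t(e)\le Q/m$ for $t\le R$.

Unrolling~\eqref{eq:rec} on both sides of $e$ gives a tree with at most $Q$ edges, whose vertices and edges are copies of those of $(U,E)$. Each copy of $i$ selects a set $S\subseteq E_i$, and $a_t(e)$ is the sum of the corresponding values $h_i(S)$. Let $\nu(e')$ be the number of copies of an edge $e'$, and let $F_l=\{e':\nu(e')\ge l\}$. The sets selected by the copies of $i$ cover each $e'\in E_i$ exactly $\nu(e')$ times. Repeatedly replace two incomparable sets among them by their union and their intersection. This preserves the multiplicities and does not decrease the sum of the $h_i$-values. It increases $\sum|S|^2$, so it ends with a chain. The non-empty members of this chain must be the non-empty sets $F_l\cap E_i$. Since $|F_l|\le Q\le r/2$, Lemma~\ref{lem:graph}(b) gives
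\[
a_t(e)\le\sum_{l=1}^Q\sum_{i\in U}h_i(F_l\cap E_i)\le Q/m ,
\]
which proves the claim.

Let $\omega(i,e)=\sum_Sw_i(e,S)\in[\frac12,1]$. Bound each $h_i(S)$ by~\eqref{eq:rec} and sum with the weights $w_i(e,S)$. This yields
\[
V_i\le\sum_{e\in E_i}\big[\omega(i,e)\mu_{t+1}(i,e)-(1-\omega(i,e))\mu_t(i^e,e)\big].
\]
In the sum over $U$, an edge $e$ with ends $i$ and $j$ contributes
\[
\sum_{v\in\{i,j\}}\omega(v,e)\big(\mu_{t+1}(v,e)-\mu_t(v,e)\big)+\big(\omega(i,e)+\omega(j,e)-1\big)a_t(e).
\]
By monotonicity and the claim, this is at most $a_{t+1}(e)-a_t(e)+Q/m$. We average over $t=0,\dots,R-1$ and use $a_R(e)\le Q/m$, $a_0(e)\ge-2M$ and $|E|\le m$. The result is $\sum_iV_i\le(Q+2M|E|)/R+Q$. Finally, $2|E|\le Kn$.
\end{proof}

We need three kinds of certificates. Below, $[\,\cdot\,]$ denotes the indicator of a condition.

\begin{lemma}\label{lem:cert}
Let $g:\{0,\dots,d\}\to\mathbb R$ with $g(0)=0$.
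\begin{enumerate}[label=(\alph*)]
\item Suppose that for all $j\le d/2$ we have $g(2j)\ge j\gamma$ and, if $d$ is odd, $g(2j+1)\ge g(1)+j\gamma$. Then there is a certificate of value $\lfloor d/2\rfloor\gamma+[d\text{ odd}]\,g(1)$. In particular, for $d\le2$ there is one of value $g(d)$.
\item Let $d\ge2$, and let $\phi\le g$ be convex with $\phi(0)=0$. Then there is a certificate of value $\frac{d}{2(d-1)}\big(\phi(d)+(d-2)\phi(1)\big)$.
\item Let $d=3$ and $D=\max\{0,g(3)-g(2)-g(1)\}$. Then there is a certificate of value $g(3)-D/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=\{1,\dots,d\}$ be the ground set. For a pair $P\subseteq Y$, let $h_{P,\gamma}(S)$ be $0$, $-T$ or $\gamma$ according to whether $|S\cap P|$ is $0$, $1$ or $2$. This function is supermodular if $2T\ge-\gamma$. In (a) and (c) we take $T$ large enough for this, and large enough that $h(S)\le g(|S|)$ whenever $S$ splits a pair.

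(a) Divide $Y$ into pairs and, if $d$ is odd, one further element $e_0$. Let $h$ be the sum of the functions $h_{P,\gamma}$, plus $g(1)[e_0\in S]$ if $d$ is odd. Put $w(e,P)=\frac12$ for each pair $P$ and each $e\in P$, and $w(e_0,\{e_0\})=1$.

(b) Take $h(S)=\phi(|S|)$. For all $e$, put $w(e,Y)=\frac1{2(d-1)}$ and $w(e,\{e\})=\frac{d-2}{2(d-1)}$.

(c) Take
\[
h(S)=h_{\{1,2\},g(2)}(S)+(g(3)-g(2)-D)[3\in S]+D[S=Y],
\]
and put $w(3,\{3\})=w(1,\{1,2\})=w(2,Y)=\frac12$.

All other weights are zero. The remaining conditions and the stated values follow by substitution.
\end{proof}

\paragraph{The Loss of a Single Agent.}
Given a cost function $c$, a \emph{gain function} is a function $g(j)=c(j_0)-c(j_0\pm j)$ on $\{0,\dots,d\}$, where $d\ge1$ and all arguments of $c$ lie in $\{0,\dots,K\}$.

\begin{proposition}\label{prop:loss}
For every level there are a cost function $c$ and a number $\kappa\in[0,1]$ such that every gain function has a certificate with
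\[
g(d)-\kappa V\le\beta(s).
\]
These certificates satisfy $h(\{e\})\ge-M$, where $M$ depends only on $K$.
\end{proposition}

\begin{proof}
Call $g(d)-\kappa V$ the \emph{loss}. All values of $g$, $\gamma$ and $\phi$ used below lie in $[-1,1]$, so the constructions in Lemma~\ref{lem:cert} give the claim about $M$. Until stated otherwise, $c$ is the function from Lemma~\ref{lem:shape}(b).

If $K\le2$ or $x\le K$, then $\kappa=1$ gives loss $0$. For $d\le2$ this is Lemma~\ref{lem:cert}(a). For $d\ge3$ the function $g$ is concave, and we use Lemma~\ref{lem:cert}(b) with $\phi(j)=jg(d)/d$. So assume $x>K\ge3$. We prove the two bounds in $\beta(s)$ separately.

Take $\kappa=1$ and $\gamma=-\tau/(2x^2)$ in Lemma~\ref{lem:cert}(a). The loss is at most $\lfloor K/2\rfloor\tau/x^2$. From $x>K$ and $x+1\ge sK$ we get $x\ge sK^2/(K+1)$. Hence the loss is at most
\[
\frac{\lfloor K/2\rfloor(K+1)^2}{K^4}\cdot\frac{\tau}{s^2}\le\frac{16\,\tau}{81\,s^2}.
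\]

For the bound $0.00328$, first take $\kappa=2/K$. For $d=1$ the loss is at most $(1-2/K)\delta$. For $d\ge2$, let $a=\delta-c(j_0)$ and use $\phi=(0,-a,\dots,-a,g(d))$ in Lemma~\ref{lem:cert}(b). The loss is
\[
\Big(1-\frac{d}{K(d-1)}\Big)g(d)+\frac{d(d-2)}{K(d-1)}\,a .
\]
Both coefficients lie in $[0,\frac{K-2}{K-1}]$, and $g(d)\le c(j_0)$. So every loss is at most $\frac{K-2}{K-1}\delta$. This is at most $1/320$ if $K\ge5$, or if $K=3$ and $x\ge4$. It is below $0.00324$ if $K=4$ and $x\ge4.6$.

Two cases remain, and~\eqref{eq:alt} applies in both. Subtract from $c$ its chord over $[0,K]$, and write $c_j$ for the new values. Then $c_0=c_K=0$ and $c_j\le\delta$. For a gain function with $d=3$, the number $D$ in Lemma~\ref{lem:cert}(c) is the positive part of $f(j)+f(j+3)-f(j+1)-f(j+2)$ for some $j$. If $D>0$, then~\eqref{eq:alt} gives, with $y=K+j\xi$,
\begin{align*}
D&\le F_{K+1}(j)+F_K(j+3)-F_{K+1}(j+1)-F_K(j+2)\\
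&=\ln\Big(1+\frac{\xi-2\xi^2}{(y+1+\xi)(y+2\xi)}\Big)\le\frac{\xi-2\xi^2}{(K+1+\xi)(K+2\xi)} .
\end{align*}
The quadratics $2.017\xi^2-0.9065\xi+0.102$ and $2.0108\xi^2-0.9244\xi+0.108$ have negative discriminants. Therefore $D\le0.0085$ for $K=3$, and $D\le0.0054$ for $K=4$.

\medskip\noindent\textbf{Case $K=3$ and $3<x<4$.}
Here $D=\max\{0,c_1+c_2\}$, and $c_1,c_2\le\delta_0:=1/96$. If $D=0$, then $\kappa=1$ gives loss $0$. Otherwise, since $D\le\delta_0$, any two values of $c$ differ by at most $2\delta_0-D$. The loss is then at most $(1-\kappa)(2\delta_0-D)$ for $d\le2$, and it is $\kappa D/2$ for $d=3$. For $\kappa=(4\delta_0-2D)/(4\delta_0-D)$, both equal $D(2\delta_0-D)/(4\delta_0-D)$. This expression increases on $[0,\delta_0]$ and is below $0.0032$ at $D=0.0085$.

\medskip\noindent\textbf{Case $K=4$ and $4<x<4.6$.}
If $c_2\le0.0016$, take $\kappa=1$. The loss is $0$ for $d\le2$ and at most $0.0027$ for $d=3$. For $d=4$, Lemma~\ref{lem:cert}(a) with $\gamma=-0.0016$ gives loss $0.0032$.

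Now assume $c_2>0.0016$, and let $j\in\{1,3\}$. By~\eqref{eq:alt} and $4f(j)\ge(4-j)F_5(j)+jF_4(j)$, either $c_j\le0$ or
\[
4c_j\le(4-j)\ln\frac5{5+j\xi}+j\ln\frac{4+4\xi}{4+j\xi}.
\]
The derivative of the right-hand side has the sign of $1-4\xi-j\xi^2$. Its maximum is $0.01619\ldots$ for $j=1$, at $\xi=\sqrt5-2$, and $0.0144\ldots$ for $j=3$, at $\xi=(\sqrt7-2)/3$. Hence $c_j\le0.0041$.

For a lower bound on $c_j$, note that $4s\le x+1$ implies $\xi\le0.4$. Choose $t$ with $f(j)=F_t(j)$. Then
\[
2c_j-c_2\ge F_t(j-1)+F_t(j+1)-2F_t(j)\ge\ln\Big(1-\frac{\xi^2}{(4+\xi)^2}\Big)\ge-\frac1{120}.
\]
Since $0.0016<c_2\le1/160$, we obtain $c_j\ge-0.0034$ and $c_2-c_j\le0.0073$. Thus $|c_1|,|c_3|\le0.0041$, and any two values of $c$ differ by at most $0.0082$. Take $\kappa=3/5$.
\begin{itemize}
\item For $d\le2$, the loss is at most $\frac25\cdot0.0082=0.00328$.
\item For $d=3$, we have $g(3)\in\{\pm c_1,\pm c_3\}$. The loss is at most $\frac25\cdot0.0041+\frac35\cdot0.0027=0.00326$.
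\item For $d=4$, we have $g(4)=0$. Lemma~\ref{lem:cert}(b) with $\phi(l)=-0.0041\min\{l,4-l\}$ gives loss $\frac35\cdot\frac43\cdot0.0041=0.00328$.\qedhere
\end{itemize}
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an integer $K_0\ge1$ with $1/(8K_0^2)\le\varepsilon/2$. Let $M$ be valid in Proposition~\ref{prop:loss} for all $K\le K_0$. Choose $R$ with $K_0M/R\le\varepsilon/2$, and let $r=4K_0^R$.

Let $b$ be locally optimal at level $x$. If $K>K_0$, then $x\ge K_0$. With the cost function of Lemma~\ref{lem:shape}(b), every $i\in U$ then has $g_i(d_i)\le\delta\le\varepsilon/2$. If $K\le K_0$, Proposition~\ref{prop:loss} and Lemma~\ref{lem:tree} give
\[
\sum_{i\in U}g_i(d_i)\le\beta(s)n+\kappa\sum_{i\in U}V_i\le(\beta(s)+\varepsilon/2)n+r .
\]
By Lemmas~\ref{lem:graph}(c) and~\ref{lem:sweep}, the output $A$ of \Sweep\ satisfies
\[
n\ln\NSW(A)\ge\OPT-(\beta(s)+\varepsilon/2)n-3r-2 .
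\]
This proves the claim for $n\ge(6r+4)/\varepsilon$. For smaller $n$ we find an optimum by trying all $(m+1)^n$ vectors $b$. Finally, $\exp(0.00328+10^{-5})<1.0033$.
\end{proof}

\section{Hardness of Approximation when $p\ge3$}

Fix $s=q/p$ with $p\ge3$. Write $s=a+\theta\sigma$, where $a$ is the nearest integer, $\theta\in\{-1,1\}$ and $0<\sigma<1/2$. We consider the four bundles with $j=0,1,2,3$ big goods and $k_j$ small goods, where
\[
(k_0,k_1,k_2,k_3)=(3a+\theta,\ 2a+\theta,\ a,\ 0).
\]
Their values are
\[
u_0=3s+\theta(1-3\sigma),\quad u_1=3s+\theta(1-2\sigma),\quad u_2=3s-\theta\sigma,\quad u_3=3s .
\]
We have $u_0+u_3=u_1+u_2$ and $u_0u_3-u_1u_2=\sigma(1-2\sigma)>0$. Let $\rho=u_0u_3/(u_1u_2)$.

\begin{theorem}\label{thm:hard}
Unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm for instances with values $1$ and $s$ has ratio at most $\rho^{1/200}$. Moreover, $\rho^{1/200}\ge1+\tau/(10^4s^2)$, and $\rho^{1/200}>1.00004$ for $s=5/4$.
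\end{theorem}

We use the following result of Chleb\'ik and Chleb\'ikov\'a.

\begin{lemma}[\cite{CC}]\label{lem:vc}
It is \textsf{NP}-hard to approximate minimum vertex cover in cubic graphs within the factor $1.01$.
\end{lemma}

The reduction rests on a level at which $f$ is affine except for a bonus on the third big good.

\begin{lemma}\label{lem:level}
There is a level $x$ at which $k_j$ satisfies~\eqref{eq:best} for $j=0,\dots,3$, and
\[
f(j)=f(0)+j\Delta(0)+[j=3]\ln\rho\qquad(0\le j\le3).
\]
\end{lemma}

\begin{proof}
Both $u_0$ and $u_3$ lie between $u_1$ and $u_2$, and $|u_1-u_2|=1-\sigma$. So the numbers $x$ with $u_0,\dots,u_3\in[x,x+1]$ form an interval of length $\sigma$, and all of them exceed $2$. On this interval~\eqref{eq:best} holds. The second differences $D_1=f(0)-2f(1)+f(2)$ and $D_2=f(1)-2f(2)+f(3)$ are continuous in $x$, and $D_1+D_2=\ln\rho$ by~\eqref{eq:C}.

At one end of the interval, $\{x,x+1\}=\{u_2,u_2+\theta\}$, so $C(2s)=\ell(u_2+\theta)$. The numbers $u_0,u_1,u_2+\theta$ form an arithmetic progression, and strict convexity of $\ell$ gives $D_1<0$. At the other end, $\{x,x+1\}=\{u_1,u_1-\theta\}$. Now $u_1-\theta,u_2,u_3$ form an arithmetic progression, so $D_2<0$ and hence $D_1>0$. At some level in between, $D_1=0$ and $D_2=\ln\rho$.
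\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose an algorithm with ratio at most $\rho^{1/200}$ exists. Let $G$ be a cubic graph on $n$ vertices, and let $I$ be a maximum independent set of $G$.

\medskip\noindent\textbf{Transformation:}
Each vertex is an agent. Each edge is a good that is big exactly for its two ends. We add $z$ goods that are small for everyone, and run the algorithm for each $z\in\{0,\dots,(3a+1)n\}$. In every output, the agents who own all three of their edges form an independent set. We return the complement of the largest such set.

For the analysis, fix the level $x$ of Lemma~\ref{lem:level}. For an instance with $m=3n/2+z$ goods, let $H=\lambda m+nf(0)+\frac32n\Delta(0)$.

\medskip\noindent\textbf{Completeness:}
Give every vertex of $I$ its three edges, and give each other edge to one of its ends. Let $b$ be the resulting vector, and consider the instance with $z=\sum_ik_{b_i}$. In this instance,
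\[
\OPT\ge W(b)=L_x(b)\ge H+|I|\ln\rho .
\]

\noindent\textbf{Soundness:}
Let $A$ be the output for the same instance. Let $b'$ count its big goods, and let $J=\{i:b_i'=3\}$. We have $\sum_ib_i'\le3n/2$, and $\Delta(0)\ge0$ by Lemma~\ref{lem:shape}(d). Therefore
\[
n\ln\NSW(A)\le L_x(b')\le H+|J|\ln\rho .
\]
The assumed ratio now implies $|I|-|J|\le n/200$. Every vertex cover of a cubic graph has at least $n/2$ vertices, so $n-|J|\le1.01\,(n-|I|)$. By Lemma~\ref{lem:vc}, $\mathsf P=\mathsf{NP}$.

It remains to estimate $\rho$. Since $\tau=\min\{2\sigma,1-2\sigma\}$, we have $\sigma(1-2\sigma)=\tau(1-\tau)/2\ge\tau/4$. Also $u_0u_3\le12s^2$. Hence $\ln\rho\ge1-1/\rho\ge\tau/(48s^2)$, and $\rho^{1/200}\ge1+\tau/(9600s^2)$. For $s=5/4$ we get $\rho=120/119$ and $\rho^{1/200}=1.0000418\ldots$
\end{proof}

\begin{corollary}
Unless $\mathsf P=\mathsf{NP}$, every rational $s>1$ satisfies
\[
\frac{\tau}{10^4s^2}\le\alpha^*(s)-1\le\frac{\tau}{5s^2}.
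\]
\end{corollary}

\begin{proof}
The lower bound is trivial for $\tau=0$, and otherwise it follows from Theorem~\ref{thm:hard}. Theorem~\ref{thm:main} gives $\alpha^*(s)\le e^{\beta(s)}\le1+1.002\,\beta(s)\le1+\tau/(5s^2)$.
\end{proof}

Under the same assumption, $\sup_s\alpha^*(s)$ lies between $1.00004$ and $1.0033$. Its exact value remains open.

\begin{thebibliography}{99}
\small
\bibitem{A22} H.~Akrami, B.~Ray Chaudhury, M.~Hoefer, K.~Mehlhorn, M.~Schmalhofer, G.~Shahkarami, G.~Varricchio, Q.~Vermande, and E.~van Wijland. Maximizing Nash social welfare in 2-value instances. In \emph{AAAI}, 2022. Numbering as in arXiv:2107.08965.
\bibitem{A25} H.~Akrami et al. Maximizing Nash social welfare in 2-value instances: Delineating tractability. \emph{Math. Oper. Res.}; arXiv:2207.10949.
\bibitem{ABFHV} G.~Amanatidis, G.~Birmpas, A.~Filos-Ratsikas, A.~Hollender, and A.~Voudouris. Maximum Nash welfare and other stories about EFX. \emph{Theor. Comput. Sci.}, 863, 2021.
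\bibitem{BEF} M.~Babaioff, T.~Ezra, and U.~Feige. Fair and truthful mechanisms for dichotomous valuations. In \emph{AAAI}, 2021.
\bibitem{BKV} S.~Barman, S.~K. Krishnamurthy, and R.~Vaish. Finding fair and efficient allocations. In \emph{EC}, 2018.
\bibitem{BSS} M.~Bayati, D.~Shah, and M.~Sharma. Max-product for maximum weight matching: Convergence, correctness, and LP duality. \emph{IEEE Trans. Inf. Theory}, 54, 2008.
\bibitem{BBGS} A.~Berger, V.~Bonifaci, F.~Grandoni, and G.~Sch\"afer. Budgeted matching and budgeted matroid intersection via the gasoline puzzle. \emph{Math. Program.}, 128, 2011.
\bibitem{CKMPSW} I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~Procaccia, N.~Shah, and J.~Wang. The unreasonable fairness of maximum Nash welfare. In \emph{EC}, 2016.
\bibitem{CC} M.~Chleb\'ik and J.~Chleb\'ikov\'a. Complexity of approximating bounded variants of optimization problems. \emph{Theor. Comput. Sci.}, 354(3):320--338, 2006.
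\bibitem{FVZ} Z.~Fitzsimmons, V.~Viswanathan, and Y.~Zick. On the hardness of fair allocation under ternary valuations. arXiv:2403.00943, 2024.
\bibitem{GM} J.~Garg and A.~Murhekar. Computing fair and efficient allocations with few utility values. In \emph{SAGT}, 2021.
\bibitem{HS} C.~Hurkens and A.~Schrijver. On the size of systems of sets every $t$ of which have an SDR, with an application to the worst-case ratio of heuristics for packing problems. \emph{SIAM J. Discrete Math.}, 2, 1989.
\bibitem{Lee} E.~Lee. APX-hardness of maximizing Nash social welfare with indivisible items. \emph{Inf. Process. Lett.}, 122, 2017.
\bibitem{Lov} L.~Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}. Springer, 1983.
\bibitem{M24} K.~Mehlhorn. Maximizing Nash social welfare in 2-value instances: A simpler proof for the half-integer case. arXiv:2411.06924, 2024.
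\bibitem{V26a} V.~Viswanathan. A better-than-$e^{1/e}$ approximation algorithm for Nash social welfare under additive valuations. arXiv:2607.13340, 2026.
\bibitem{V26b} V.~Viswanathan. Improved hardness results for Nash social welfare, budgeted allocation and GAP via the unique games conjecture. arXiv:2605.27098, 2026.
\end{thebibliography}
\end{document}
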